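\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BH}{\mathbf H}
\newcommand{\BE}{\mathbf E}
\newcommand{\BV}{\mathbf V}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ANF}{\mathrm{ANF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Real regulator maps with finite degeneracy locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acu\~na, Akman and Kerr proved finiteness of the zero locus of the real regulator for a normal function of the type attached to $K_2$ of a family of genus $g$ curves. We let the normal function move as well. Over a base of dimension $d$, take an $a$-dimensional semialgebraic family of real linear combinations of such normal functions, each generating the whole variation. If $d+a\le g$, then all zeroes of all members lie in one proper algebraic subset. This inequality is optimal for all $d,a\ge1$. In particular, over a curve with absolutely irreducible monodromy, up to $g$ independent normal functions have independent real regulators at all but finitely many complex points. The theorem is proved in every weight $\le-3$.
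\end{abstract}
\maketitle

\section{Introduction}

A higher Chow cycle on a family of smooth projective varieties defines an admissible normal function $R$: an extension of $\ZZ(0)$ by a variation of Hodge structure (VHS) of weight at most $-2$. Forgetting the lattice leaves the real regulator of $R$, which vanishes wherever $R$ is torsion. The Zilber--Pink conjecture for variations of mixed Hodge structure (VMHS) predicts when torsion values are scarce, but the general methods of \cite{BU,GZ,KT} control only positive-dimensional components of the torsion locus. Acu\~na, Akman and Kerr \cite{AAK} reached the isolated points in the case modelled on $K_2$ of curves, by showing that the real regulator itself has finitely many zeroes.

A family often carries several normal functions. The conjecture then concerns all of their integer combinations at once, and finiteness for each combination separately gives only a countable set. The corresponding real object is the \emph{degeneracy locus}, where the real regulators become linearly dependent. It is an uncountable union of zero loci and need not be complex analytic. In this article we determine how many normal functions can be treated simultaneously.

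\subsection{Statement of results}

Let $S$ be a smooth connected complex quasi-projective variety of dimension $d\ge1$, and let $\BH$ be a polarized $\ZZ$-VHS on $S$ of weight $w\le-2$. Fix $R_1,\dots,R_N\in\ANF_S(\BH)$, and assemble them into an extension of admissible VMHS
\begin{equation}\label{E1}
0\to\BH\to\BE\xrightarrow{\ \pi\ }\ZZ(0)^N\to0 .
\end{equation}
For $c\in\RR^N$, let $R_c=\sum c_iR_i$ be the extension of $\RR(0)$ by $\BH_\RR$ obtained by pulling back along $1\mapsto c$. Its \emph{real regulator} at $s\in S$ is
\[
\fr_s(c):=e-\bar e\ \in\ M_s:=H_{s,\CC}/(F^0+\bar F^0)\cong\bigoplus_{p,q<0}H_s^{p,q},
\]
where $e\in F^0E_s$ is any lift of $c$. It vanishes exactly when $e$ can be chosen real. Write $Z_\RR(R_c)$ for its zero locus. For $c\in\ZZ^N$ this contains the torsion locus $Z_\QQ(R_c)$. For $A\subset\RR^N$ put
\[
Z(A):=\bigcup_{c\in A}Z_\RR(R_c).
\]

The subvariation $\gen R\subset\BH_\RR$ \emph{generated} by $R=R_c$ is the smallest sub-local system modulo which the extension of local systems splits (Lemma \ref{L2.1}). It is zero only if $R$ comes from a constant extension by the fixed part of $\BH_\RR$. For a real Hodge structure or variation $K$ of weight $w$, set
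\[
h(K):=\sum_{p<q<0}h^{p,q}(K),\qquad h_1(K):=h^{w+1,-1}(K),\qquad m(K):=\sum_{p,q<0}h^{p,q}(K).
\]
We abbreviate $h(\gen R)$ to $h(R)$, and likewise for $h_1$ and $m$. Note that $h_1\le h$ when $w\le-3$.

The case treated in \cite{AAK} is $\BH=\BV(2)$, with $\BV$ of weight one and Hodge numbers $(g,g)$. We call it the \emph{$K_2$ case}. There $w=-3$, and if $R$ generates $\BH_\RR$ then $h(R)=h_1(R)=g$ and $m(R)=2g$.

\begin{thm}\label{T1}
Let $w\le-3$, and let $A\subset\RR^N$ be semialgebraic of dimension $a$. Suppose that for every $c\in A$ we have $\gen{R_c}\ne0$ and
\begin{equation}\label{E2}
h(R_c)\ \ge\ a+\min\bigl(d,\,h_1(R_c)\bigr).
\end{equation}
Then $Z(A)$ is not Zariski dense in $S$.

If the hypotheses hold on the smooth locus of every positive-dimensional irreducible subvariety $Y\subseteq S$, with $\dim Y$ in place of $d$, then $Z(A)$ is finite.
\end{thm}

For $a=0$ the inequality \eqref{E2} is automatic, and the $K_2$ case gives Theorems 1.1 and 1.2 of \cite{AAK}. Indeed, if $\nabla R$ is everywhere injective, then $\gen{R|_Y}\ne0$ for all such $Y$. On a curve, a nontorsion $R$ with $\gen R=0$ requires a nonzero fixed part and has empty torsion locus. The substance of Theorem \ref{T1} lies in the range $a\ge1$.

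\begin{cor}\label{C2}
Let $w\le-3$, suppose the monodromy of $\BH$ is nontrivial and absolutely irreducible, and put $h=h(\BH)$. Let $R_1,\dots,R_n$ be independent modulo torsion. If $0\le r<n$ and
\[
(n-r)(h-r)\ge d,
\]
then the locus where their real regulators have rank at most $r$ is not Zariski dense. In particular:
\begin{enumerate}
\item[(a)] If $d=1$, the rank is at least $\min(n,h)$ outside a finite set.
\item[(b)] If $n+d-1\le h$, then $\bigcup_{0\ne c\in\ZZ^n}Z_\QQ(R_c)$ is not Zariski dense. It is finite when $d=1$.
\end{enumerate}
\end{cor}

The inequality \eqref{E2} cannot be relaxed, whatever the dimensions of the base and of the family.

\begin{thm}\label{T3}
Let $d,a\ge1$ and $g=d+a-1$. There are data in the $K_2$ case with $\dim S=d$, and a linear subspace $\Gamma\subset\RR^N$ of dimension $a+1$, with the following properties. Every $R_c$ with $0\ne c\in\Gamma$ generates $\BH_\RR$, and $Z(A)$ is Zariski dense, where $A$ is the unit sphere of $\Gamma$.

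For $d=1$ one can take $\BV$ absolutely irreducible and $\Gamma=\RR^N=\RR^{g+1}$.
\end{thm}

The examples over curves come from families defined over $\RR$. In the $K_2$ case, a symmetry of this kind is the only obstruction for up to $2g-1$ normal functions. To state this, let $\bar S$ be the complex conjugate variety of $S$. Let $\bar\BH$ be the variation on $\bar S$ with the same local system as $\BH$ and Hodge filtration $\bar F^\bullet$.

\begin{thm}\label{T4}
Let $d=1$ and $w\le-2$. Let $A$ be semialgebraic of dimension $a$, with $m(R_c)\ge a+2$ for all $c\in A$. If $Z(A)$ is infinite, then there is a locally closed algebraic curve $B\subset S\times\bar S$, containing an arc of the diagonal, on which the pullbacks of $\BH_\RR$ and $\bar\BH_\RR$ have a nonzero direct summand in common.
\end{thm}

A geometric source of examples is a curve with many tempered plane models. Let
\[
P(v)=v^{g+1}+p_{g-1}v^{g-1}+\dots+p_0,
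\]
and let $C_P$ be the complete hyperelliptic curve $u+u^{-1}=P(v)$. Fix roots of unity $\zeta_1,\dots,\zeta_n$ such that the numbers $\tau_i=\zeta_i+\zeta_i^{-1}$ are distinct and different from $\pm2$. Let $\mathcal P$ be a connected component of the space of tuples $(P,\alpha_1,\dots,\alpha_n)$ such that $P\pm2$ and all $P-\tau_i$ have simple roots and $P(\alpha_i)=\tau_i$. A fixed multiple of the symbol $\{u,v-\alpha_i\}$ defines a class $\xi_i\in\mathrm{CH}^2(C_P,2)$.

\begin{cor}\label{C5}
Let $S\subset\mathcal P$ be the preimage of a general $d$-plane in the space $\mathbb A^g$ of polynomials $P$. If $n+d-1\le g$, then the real regulators of $\xi_1,\dots,\xi_n$ are linearly independent on a dense Zariski open subset of $S$. For $d=1$ and any $n$, their rank is at least $\min(n,g)$ outside a finite set.
\end{cor}

\subsection{Outline of the paper}

Section \ref{S2} treats a single normal function. In \S\ref{S3} we take a real analytic piece $X$ of $Z(A)$, pass to its Zariski closure $B$ in $S\times\bar S$, and apply the Ax--Schanuel theorem on $B$.

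The difficulty is that $B$ may be a proper subvariety, on which periods and their conjugates are dependent. Some of the $m$ real equations $\fr_s(c)=0$ may then hold identically. Lemma \ref{L3.5} shows that at least $h$ of them always survive, and this suffices over a curve. In higher dimension we also need the count to improve as $B$ grows. This is done in \S\ref{S4} by restricting to the fibers of $B\to\bar S$.

The hyperelliptic family is studied in \S\ref{S5}. Appendix \ref{AA} uses it to prove Theorem \ref{T3}.

\subsection{Relation to other works}

The closest earlier work is \cite{AAK}. The idea of bounding torsion by the real regulator, and of combining transversality with o-minimality, is taken from there. The differentiation in Proposition \ref{P2.3} is a coordinate-free form of the argument of \cite[\S4]{AAK}. Deducing algebraicity from definability follows \cite{BBKT}, and Lemma \ref{L2.1} goes back to Andr\'e \cite{An}. Treating periods and their conjugates as separate holomorphic functions is familiar from the study of Betti maps \cite{ACZ}. Our transcendence input is the theorem of Bakker and Tsimerman \cite{BT}; see also \cite{BCFN,Ch,GK}.

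For linear relations among sections of an elliptic scheme, finiteness results are due to Barroero and Capuano \cite{BC}, who use heights and Galois orbits. No field of definition enters here, and the normal functions need not come from cycles. Families of genus $g$ curves with $g$ independent $K_2$-classes, the number predicted by Beilinson over $\QQ$, were studied in \cite{DJZ,LJ}. In \cite{LJ} independence is proved from the asymptotics of the regulator near a degeneration. Corollary \ref{C2}(a) reaches the same number $g$ at all but finitely many complex parameters.

In the $K_2$ case, components of torsion loci are atypical \cite[\S1.3]{AAK}. Zilber--Pink for \eqref{E1} therefore predicts Corollary \ref{C2}(b) with no bound on $n$. We do not prove this. Theorem \ref{T3} shows that the corresponding statement for real regulators is false.

Throughout, a bar denotes complex conjugation, and ``definable'' refers to the o-minimal structure $\RR_{\mathrm{an,exp}}$. Dimensions of algebraic varieties are complex. Dimensions of semialgebraic sets and real analytic manifolds are real.

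\section{A single normal function}\label{S2}

\subsection{Preliminaries}

We use two standard results. The monodromy of a polarized $\ZZ$-VHS is semisimple \cite{De}. The monodromy invariants of an admissible VMHS form a constant sub-VMHS; this is the theorem of the fixed part \cite[(4.19)]{SZ}.

Let $R=R_c$, and write $0\to H\to E\xrightarrow{\pi}\RR\to0$ for a fiber of the corresponding real extension. Let $G\subset\mathrm{GL}(E)$ be the Zariski closure of its monodromy. For $u\in H$, \emph{translation by $u$} is the map $e\mapsto e+\pi(e)u$.

\begin{lem}\label{L2.1}
The sub-local system $\gen R$ exists and is a sub-VHS. Its fiber consists of those $u$ for which translation by $u$ lies in $G$. Its formation commutes with pullback by dominant morphisms and with projection to direct summands of $\BH$.
\end{lem}

\begin{proof}
The kernel $U$ of $G\to\mathrm{GL}(H)$ is a closed group of translations, hence a $G$-stable subspace of $H$. By semisimplicity $G/U$ is reductive. So $U$ is the unipotent radical of $G$, and the extension $E/U$ splits. Conversely, if $E/U'$ splits, then $U$ acts trivially on it, so $U\subset U'$. Thus $U$ is the fiber of $\gen R$.

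Every equivariant map $E\to H$ kills $U$. Composing an equivariant retraction $E/U\to H/U$ with an equivariant embedding $H/U\to H$ gives one whose kernel on $H$ is exactly $U$. Hence $U$ is the kernel of the evaluation map
\[
H\to\Hom(\Hom_G(E,H),H).
\]
By the theorem of the fixed part this is a morphism of variations, so $\gen R$ is a sub-VHS.

A dominant pullback replaces the monodromy group by a subgroup of finite index, which does not change $U$. Projection to a summand replaces $G$ by a quotient, and unipotent radicals surject under quotient maps.
\end{proof}

\begin{lem}\label{L2.2}
The set $\{(s,c)\in S\times\RR^N:\fr_s(c)=0\}$ is closed and definable.
\end{lem}

\begin{proof}
The flat bundle of $\BE$ has an algebraic structure with regular singularities, in which $F^0$ is an algebraic subbundle by admissibility. Using a normal crossing compactification, cover $S$ by finitely many products of disks and sectors. The local monodromies are quasi-unipotent. So on each of these sets, a flat frame is expressed in an algebraic frame through restricted analytic functions, rational powers of the coordinates, and their logarithms.

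Thus $F^0E_s$ varies definably in a flat real frame. The equation $\fr_s(c)=0$ is a closed semialgebraic condition on the pair $(F^0E_s,c)$.
\end{proof}

We shall use definable choice, decomposition into finitely many connected real analytic cells on which a given definable map is analytic, and the fact that the frontier of a nonempty definable set has smaller dimension than the set \cite{DM1,DM2}. We also use the definable Chow theorem: a closed definable complex analytic subset of a quasi-projective variety is algebraic \cite{PS}.

\subsection{The zero locus}

\begin{prop}\label{P2.3}
Let $w\le-3$. Then $Z=Z_\RR(R)$ is Zariski closed, and $Z\ne S$ if $\gen R\ne0$. At each of its points, $Z$ has dimension at least $d-h_1(R)$.
\end{prop}

\begin{proof}
For $s\in Z$ let $e(s)$ be the real lift of $1$ in $F^0$. It is unique because $F^0\cap H_\RR=0$. Trivialize the local system on a small ball, and decompose the part of $Z$ in this ball into finitely many analytic cells on which $e$ is analytic.

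Along a path in a cell, the derivative of $e$ is real and lies in $H$. By Griffiths transversality it also lies in $F^{-1}$. Since $w\le-3$, we have $F^{-1}H\cap\bar F^{-1}H=0$, so $e$ is constant on each cell. Let $e_1,\dots,e_l$ be its values. In the ball, $Z$ is the union of the complex analytic sets $\{s:e_j\in F^0_s\}$. By Lemma \ref{L2.2} and definable Chow, $Z$ is algebraic. If $Z=S$, then $e$ is a global flat section and $\gen R=0$.

Now let $x\in Z$ and $K=\gen R$. The fixed part of $E/K$ is a constant sub-VMHS which surjects onto $\RR(0)$. At $x$, the mixed Hodge structure $E/K$ is the direct sum of $H/K$ and $\RR e(x)$, which have different weights. So the fixed part contains the class of $e(x)$, and this class is of type $(0,0)$ everywhere. Consequently $E'=K+\RR e(x)$ is a sub-VMHS, an extension of $\RR(0)$ by $K$.

Over a ball around $x$, the lifts of $1$ in $F^0E'$ form a complex manifold $L$ of dimension $d+\operatorname{rk}F^0K$. Parallel transport gives a holomorphic map $L\to E'_{x,\CC}$. By transversality its rank is everywhere at most $\operatorname{rk}F^{-1}K$. Each fiber therefore has dimension at least
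\[
d+\operatorname{rk}F^0K-\operatorname{rk}F^{-1}K=d-h_1(K)
\]
at each of its points. The fiber over $e(x)$ embeds in $Z$, with image containing $x$.
\end{proof}

\section{The conjugate variation}\label{S3}

In this section $w\le-2$, the set $A$ is semialgebraic of dimension $a$, and \emph{$Z(A)$ is assumed to be Zariski dense in $S$}.

\subsection{Preliminaries}

A connected real analytic submanifold of a complex variety has irreducible Zariski closure. By the identity theorem, each of its nonempty open subsets has the same Zariski closure.

\begin{lem}\label{L3.1}
Some relatively open subset $X\subset Z(A)$ is a connected real analytic manifold of dimension $k\ge1$, is Zariski dense in $S$, and carries a real analytic map $c\colon X\to A$ with $\fr_s(c(s))=0$ for all $s\in X$.
\end{lem}

\begin{proof}
By Lemma \ref{L2.2} and definable choice, there is a definable map $c\colon Z(A)\to A$ with $\fr_s(c(s))=0$. Decompose $Z(A)$ into finitely many analytic cells on which $c$ is analytic. Among the Zariski dense cells choose one, $X_0$, of largest dimension $k$. Since $d\geq1$, we have $k\ge1$.

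Let $X_1$ be any other cell. Its topological closure meets $X_0$ in a set of dimension less than $k$. Indeed, if $X_1$ is Zariski dense, this set lies in the frontier of $X_1$, and $\dim X_1\le k$. Otherwise it lies in a proper subvariety of $S$, which contains no open subset of $X_0$.

So some point of $X_0$ is outside the closures of all other cells. Take $X$ to be a small connected neighborhood of this point in $X_0$.
\end{proof}

The diagonal embeds $S$ in $S\times\bar S$ as a totally real analytic submanifold. The Zariski closure of $X$ in $S\times\bar S$ is irreducible and dominates both factors. Let $B$ be a dense Zariski open subset of it on which both projections are smooth, and put $b=\dim B$. After shrinking $X$, we may assume that $X\subset B$. Fix
\[
x\in X,\qquad o=(x,x)\in B,\qquad c_0=c(x),\qquad R=R_{c_0}.
\]
Since $X$ is totally real in $B$, it complexifies at $o$ to a germ $X_\CC\subset B$ of complex manifold of dimension $k$. This germ is Zariski dense in $B$.

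Conjugating the Hodge filtration of $\BE$ gives an admissible VMHS $\bar\BE$ on $\bar S$, and likewise a normal function $\bar R$. On $B$, the pair $(\pr_1^*R,\pr_2^*\bar R)$ is a normal function for $\pr_1^*\BH\oplus\pr_2^*\bar\BH$. Let
\[
T\subset H_{x,\RR}\oplus\bar H_{x,\RR}
\]
be the fiber at $o$ of the subvariation it generates.

Let $\Phi$ be the connected component through $o$ of the fiber of $\pr_2\colon B\to\bar S$. Via $\pr_1$, it is a smooth locally closed subvariety of $S$ through $x$, of dimension $b-d$. Put $K=\gen{R|_\Phi}_x$, which is zero if $\Phi$ is a point.

\begin{lem}\label{L3.2}
The subspace $T$ is a Hodge substructure. It projects onto $\gen R_x$ in each factor and contains $K\oplus0$. Hence
\[
h(T)\ge h(R)+h(K).
\]
\end{lem}

\begin{proof}
The first two assertions follow from Lemma \ref{L2.1}, as both projections of $B$ are dominant. Loops in $\Phi$ act trivially on $\pr_2^*\bar\BE$. So the translations in their algebraic monodromy group form $K\oplus0$, and they lie in the algebraic monodromy group of $B$. The inequality follows because $h$ is additive in exact sequences and unchanged by conjugation.
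\end{proof}

\subsection{The transcendence part}

Let an admissible graded-polarizable $\ZZ$-VMHS be given on a smooth connected quasi-projective variety $B$. Let $G$ be the Zariski closure of its monodromy at a point $o$. Consider the algebraic bundle of isomorphisms from the complex fiber at $o$ to the varying fiber. Parallel transport of the identity sweeps out a leaf in this bundle. The Zariski closure $\Omega$ of the leaf is a $G_\CC$-torsor over $B$. We use the Ax--Schanuel theorem of \cite{BT} in the following form.

\begin{thm}[Bakker--Tsimerman]\label{AS}
If an irreducible complex analytic germ $Y$ in the leaf has Zariski dense image in $B$, then its Zariski closure in $\Omega$ has dimension at least $\dim Y+\dim G$.
\end{thm}

The spaces $H_{x,\CC}$ and $\bar H_{x,\CC}$ differ only in their Hodge decompositions. We can therefore define
\[
\delta\colon H_{x,\CC}\oplus\bar H_{x,\CC}\to M_x,\qquad (u,u')\mapsto u-u'.
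\]

\begin{prop}\label{P3.4}
We have $k\le b+a-\dim_\CC\delta(T_\CC)$.
\end{prop}

\begin{proof}
Form $G$ and $\Omega$ for the variation $\pr_1^*\BE\oplus\pr_2^*\bar\BE$ on $B$. Let $\omega_0\in\Omega$ be the identity frame at $o$. Frames in $\Omega$ respect the two summands, and the map $\pi$ on each of them.

For $\omega\in\Omega$, pull back $F^0$ of the two summands by $\omega$. This gives subspaces $F_\omega,F'_\omega\subset E_{x,\CC}$ which depend algebraically on $\omega$ and surject onto $\CC^N$. On a Zariski neighborhood $\Omega^\circ$ of $\omega_0$ we have $F_\omega\cap F'_\omega\cap H_{x,\CC}=0$. There the spaces
\[
H_{x,\CC}\big/\bigl((F_\omega\cap H_{x,\CC})+(F'_\omega\cap H_{x,\CC})\bigr)
\]
form an algebraic vector bundle. For $c\in\CC^N$, let $\sigma(\omega,c)$ be the class of $e-e'$ in this bundle, where $e\in F_\omega$ and $e'\in F'_\omega$ are lifts of $c$. Let $A_\CC$ be the Zariski closure of $A$ in $\CC^N$; it has dimension $a$. Define
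\[
W=\{(\omega,c)\in\Omega^\circ\times A_\CC:\sigma(\omega,c)=0\}.
\]
We bound the dimension of $W$ at $(\omega_0,c_0)$ from both sides.

\emph{Upper bound.} Let $U\subset G$ be the subgroup acting trivially on $H_x\oplus\bar H_x$. Its complex points have the form $(1+\mu\pi,1+\mu'\pi)$, where $(\mu,\mu')$ runs over a linear subspace of $\Hom(\CC^N,H_{x,\CC})^2$. The group $G$ surjects onto the algebraic monodromy group of $(\pr_1^*R,\pr_2^*\bar R)$, and $U$ is the preimage of the translations. So by Lemma \ref{L2.1}, the pairs $(\mu(c_0),\mu'(c_0))$ fill out $T_\CC$.

Composing $\omega_0$ with such an element does not change the intersections of $F_\omega$ and $F'_\omega$ with $H_{x,\CC}$. It changes $\sigma(\omega_0,c_0)=0$ into $-\delta(\mu(c_0),\mu'(c_0))$. Hence the differential of $\sigma(\cdot,c_0)$ at $\omega_0$ has rank at least $\dim\delta(T_\CC)$. Since $\Omega$ is smooth of dimension $b+\dim G$, this bounds the fiber of $W$ over $c_0$, and gives
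\begin{equation}\label{E3.1}
\dim_{(\omega_0,c_0)}W\le a+b+\dim G-\dim\delta(T_\CC).
\end{equation}

\emph{Lower bound.} For $y\in B$ near $o$, let $\omega(y)$ be the parallel transport of $\omega_0$. At a diagonal point $y=(s,s)$, the subspace $F_{\omega(y)}$ is the transport of $F^0E_s$, and $F'_{\omega(y)}$ is its complex conjugate. Thus $\sigma(\omega(y),c)=\fr_s(c)$ for real $c$.

It follows that $y\mapsto(\omega(y),c(y))$ maps $X$ into $W$ near $o$. By the identity theorem, its holomorphic extension maps $X_\CC$ into $W$. The image lies in one irreducible component $W_0$ through $(\omega_0,c_0)$. The projection of $W_0$ to $\Omega$ contains the germ $\omega(X_\CC)$, so Theorem \ref{AS} gives $\dim W_0\ge k+\dim G$. Comparing with \eqref{E3.1} proves the proposition.
\end{proof}

The map $\delta$ is not a morphism of Hodge structures, and this limits how much of $T$ it can kill.

\begin{lem}\label{L3.5}
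We have $\dim_\CC\delta(T_\CC)\ge h(T)$.
\end{lem}

\begin{proof}
The $(p,q)$-part of $\bar H_x$ is $H_x^{q,p}$. So $T^{p,q}\subset H_x^{p,q}\oplus H_x^{q,p}$. As $(p,q)$ runs over the pairs with $p<q<0$, the spaces $H_x^{p,q}$ and $H_x^{q,p}$ are pairwise distinct summands of $M_x$. No cancellation can occur, and $\delta$ is injective on $\bigoplus_{p<q<0}T^{p,q}$.
\end{proof}

\subsection{One-parameter families}

We now prove Theorem \ref{T4}. An infinite subset of a curve is Zariski dense, so the constructions above apply, with $b\le2$.

Suppose that $T$ is the full direct sum of its two projections. Then $\dim\delta(T_\CC)=m(R)$, and Proposition \ref{P3.4} gives
\[
1\le k\le2+a-m(R)\le0,
\]
which is absurd. So $T$ is a proper subspace of that sum.

If $b=2$, then $\Phi$ is open in $S$ and $K=\gen R_x$. Lemma \ref{L3.2} would make $T$ the full sum. Therefore $B$ is a curve. On it, $T$ defines a proper subvariation of $\pr_1^*\gen R\oplus\pr_2^*\gen{\bar R}$ which surjects onto both summands. By Goursat's lemma the summands have a common nonzero quotient. This quotient is a direct summand of both pullbacks, since they are polarizable. \qed

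\section{The multiparameter setting}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $Z(A)$ is Zariski dense, and keep the notation of \S\ref{S3}. By Proposition \ref{P2.3}, $Z=Z_\RR(R)$ is a proper algebraic subset of $S$ containing $x$. Let $z$ be its dimension at $x$. We compare $z$ with three quantities.

First, Proposition \ref{P2.3} on $S$ gives
\begin{equation}\label{E4.1}
d-z\le\min(d,h_1(R)).
\end{equation}

Second, the same proposition on $\Phi$ gives
\[
z\ge\dim_x(Z\cap\Phi)\ge b-d-h_1(K)\ge b-d-h(K).
\]
(This is trivial when $\Phi$ is a point.) Combining it with Proposition \ref{P3.4} and Lemmas \ref{L3.2} and \ref{L3.5}, we find
\begin{equation}\label{E4.2}
k\le b+a-h(R)-h(K)\le d+z+a-h(R).
\end{equation}
The unknown dimension $b$ has dropped out.

Third, $X$ is open in $Z(A)$, so near $x$ it contains $Z$. But $Z$ contains no nonempty open subset of $X$, since any such subset is Zariski dense in $S$. Hence
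\begin{equation}\label{E4.3}
2z+1\le k.
\end{equation}

Together, \eqref{E4.1}--\eqref{E4.3} give
\[
h(R)\le a+(d-z)-1<a+\min(d,h_1(R)),
\]
contradicting \eqref{E2}.

Finally, if $Z(A)$ is infinite, its Zariski closure has a positive-dimensional component $Y$, in which $Z(A)\cap Y$ is dense. Applying the first assertion to the smooth locus of $Y$ proves the second.
\end{proof}

\begin{rem}
When $z=0$, inequality \eqref{E4.2} reads $k\le d+a-h(R)$. This is the dimension one would expect from $h(R)$ equations in $d+a$ real unknowns. In the $K_2$ case it is the naive count on the real points of a family defined over $\RR$, although no real structure was assumed.
\end{rem}

\begin{proof}[Proof of Corollary \ref{C2}]
The fixed part of $\BH$ is zero. If a rational combination of the $R_i$ splits as a local system, then the invariant lift of $1$ is a Hodge class by the theorem of the fixed part, so the combination is torsion. Hence the classes of the $R_i$ in $H^1(S,\BH_\QQ)$ are independent. They remain independent over $\RR$.

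Put $j=n-r$. A real $j\times n$ matrix $c$ defines a normal function
\[
R_c=\Bigl(\sum_ic_{1i}R_i,\ \dots,\ \sum_ic_{ji}R_i\Bigr)
\]
for $\BH^j$. Let $A$ be the set of such matrices of rank $j$ in reduced row echelon form. It is semialgebraic of dimension $jr$. The set $Z(A)$ is exactly the locus where the real regulators of $R_1,\dots,R_n$ have rank at most $r$.

Every $R_c$ with $c\in A$ generates $\BH_\RR^j$. Otherwise $\gen{R_c}$ would be killed by a nonzero map of local systems $\BH_\RR^j\to\BH_\RR$. By absolute irreducibility such a map is a real row vector, and this would give a relation among the classes of the $R_i$.

So $h(R_c)=jh\ge jr+d$, and Theorem \ref{T1} applies. Parts (a) and (b) are the cases $r=\min(n,h)-1$ and $r=n-1$.
\end{proof}

\section{Application to Laurent polynomials}\label{S5}

We return to the curves $C_P\colon u+u^{-1}=P(v)$. For each $i$, the Laurent polynomial $u+u^{-1}-P(\alpha_i+v)$ is a plane model of $C_P$ whose edge polynomials have only roots of unity as roots.

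Explicitly, the tame symbols of $\{u,v-\alpha_i\}$ are $\zeta_i^{\pm1}$ at the two zeroes of $v-\alpha_i$. They are $\pm1$ at the two points at infinity, since $P$ is monic. So a fixed multiple of the symbol extends over the complete family. It defines $R_i\in\ANF_{\mathcal P}(\BV(2))$, where $\BV$ has fibers $H^1(C_P)$.

We use two standard formulas, valid up to nonzero constants (see \cite{DK} and \cite[\S5]{AAK}). The derivative $\nabla R_i$ is represented by $d\log u\wedge d\log(v-\alpha_i)$. The real regulator is represented by
\[
\eta_i=\log|u|\,d\arg(v-\alpha_i)-\log|v-\alpha_i|\,d\arg u .
\]

\begin{lem}\label{L5.1}
Every finite-index subgroup of the monodromy group of $\BV$ acts absolutely irreducibly.
\end{lem}

\begin{proof}
The curve $C_P$ is the double cover of the $v$-line branched at the roots of $(P-2)(P+2)$. It suffices to work on the complement in $\mathbb A^g$ of the two irreducible hypersurfaces $\Sigma_\pm$ on which $P\mp2$ has a multiple root. The monodromy group is generated by the Picard--Lefschetz transvections around these. Its Zariski closure is therefore connected, so it is enough to treat the full group.

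Decompose a complex fiber into irreducible summands. A nontrivial transvection acts nontrivially on exactly one summand, and that summand contains its vanishing cycle. The transvections around $\Sigma_+$ are conjugate, so they all select the same summand. The same holds for $\Sigma_-$.

These two summands coincide. To see this, rescale a polynomial having one double root and otherwise simple roots, so that its nonzero critical values have modulus greater than $5$. On the component of $\{|P|<5\}$ containing the double root, there is a coordinate $y$ with $P=y^2$. The segments $[-\sqrt2,\sqrt2]$ and $[-i\sqrt2,i\sqrt2]$ in the $y$-disk lift to loops on $C_P$. These loops vanish in the family $P+t$ as $t\to2$ and $t\to-2$ respectively.

The two loops meet in two points, which are exchanged by the hyperelliptic involution. The involution preserves the orientation of $C_P$ and reverses both loops, so the two points contribute with the same sign. The intersection number is $\pm2$. Thus one transvection moves the other vanishing cycle, and the summands agree.

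Any remaining summand lies in the fixed part of $\BV$. The fixed part embeds in the weight one graded piece of every limit mixed Hodge structure. For the Chebyshev polynomial defined by $P(y+y^{-1})=y^{g+1}+y^{-g-1}$, the curve is rational with $g$ nodes, and this graded piece is zero. So there is no remaining summand.
\end{proof}

\begin{lem}\label{L5.2}
The normal functions $R_1,\dots,R_n$ on $\mathcal P$ are independent modulo torsion.
\end{lem}

\begin{proof}
Lift $\partial/\partial p_0$ to the total space, keeping $u$ fixed. Then $\dot v=-1/P'(v)$ and $\dot\alpha_i=-1/P'(\alpha_i)$. On a fiber, $du/u=P'(v)\,dv/(u-u^{-1})$. So up to a nonzero constant,
\[
\nabla_{\partial/\partial p_0}R_i=\frac{P'(v)-P'(\alpha_i)}{P'(\alpha_i)\,(v-\alpha_i)}\cdot\frac{dv}{u-u^{-1}} .
\]
Comparing coefficients of $v^{g-1}$, a nontrivial relation among the $R_i$ gives an identity $\sum c_i/P'(\alpha_i)=0$ on $\mathcal P$, with constants $c_i$ not all zero.

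Fix $i$ and let $P\to v^{g+1}+\tau_i$. Then $P'(\alpha_i)\to0$, while $P'(\alpha_j)$ stays bounded away from $0$ for $j\ne i$. Hence $c_i=0$ for every $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
By the Zariski--Lefschetz theorem, $S$ is connected and $\pi_1(S)\to\pi_1(\mathcal P)$ is surjective. So $\BV$ remains absolutely irreducible on $S$. The classes of the $R_i$ in $H^1(\mathcal P,\BV_\QQ(2))$ are independent, as in the proof of Corollary \ref{C2}, and they remain independent on $S$. Now apply Corollary \ref{C2} with $h=g$.
\end{proof}

\begin{rem}\label{R5.3}
The bound $\min(n,g)$ is attained on an infinite set. Choose $P$ real with widely spaced real roots, so that all $\alpha_i$ are real. Take $\mathcal P$ through this point, and take a general real line passing nearby. Then $S$ contains an interval of real points.

On this interval, every $\eta_i$ is anti-invariant under complex conjugation on $C_P$. The anti-invariant part of $H^1(C_P,\RR)$ has dimension $g$. So the real regulators have rank at most $g$ along the whole interval.
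\end{rem}

\appendix
\section{Sharpness in every dimension}\label{AA}

We prove Theorem \ref{T3} for fixed $a\ge1$ by induction on $d$. In addition to $(S,\BV,\Gamma)$, we construct real analytic arcs $s(t)\in S$ and $c(t)\in\Gamma\setminus\{0\}$, defined near $t=0$, such that
\begin{itemize}
\item $\fr_{s(t)}(c(t))=0$ for all $t$;
\item the arc $s(t)$ is Zariski dense in $S$;
\item the line $\RR c(t)$ is not constant.
\end{itemize}

For $d=1$, take the curve of Remark \ref{R5.3} with $g=a$ and $n=a+1$. Every nonzero $R_c$ generates $\BH_\RR$, by irreducibility and independence. Along the real interval, $\fr_s$ has nonzero kernel. On a subinterval where the rank is constant, choose a nonvanishing analytic section $c(t)$ of this kernel. The line $\RR c(t)$ is not constant, because each $Z_\RR(R_c)$ with $c\ne0$ is finite by Proposition \ref{P2.3}.

Now suppose the data have been constructed in dimension $d$, with $g=d+a-1$. Let $(S',\BV')$ be a genus one family from \S\ref{S5}, with $n'\ge\max(3,a+1)$ independent normal functions. Write $R'_\gamma$ and $\fr'_s(\gamma)$ for their combinations and real regulators, where $\gamma\in\RR^{n'}$.

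For fixed $\gamma$, the derivative of $\fr'_s(\gamma)$ is, up to a nonzero constant, the imaginary part of $\nabla R'_\gamma$. Taking imaginary parts is a real isomorphism $F^1V'\to V'_\RR$. So this derivative is invertible wherever $\nabla R'_\gamma\ne0$.

\emph{A nondegenerate zero on $S'$.} Choose a disk in $S'$ on which $\fr'_s$ has constant rank. This rank is at most $2$, and it is nonzero by Proposition \ref{P2.3}. So the kernels form a nonzero proper real analytic subbundle of $\RR^{n'}$.

Suppose that $\nabla R'_\gamma(s)=0$ for all $s$ in the disk and all $\gamma\in\ker\fr'_s$. Differentiating $\fr'_s(\gamma(s))=0$ for a local section $\gamma$ of the kernel gives $\fr'_s(d\gamma)=0$. The kernel is then constant, contradicting Proposition \ref{P2.3}.

Hence for $s'$ in some nonempty open set there is $\gamma_0\in\ker\fr'_{s'}$ with $\nabla R'_{\gamma_0}(s')\ne0$. The family $\BV'$ is not isotrivial. So we can choose $s'$ such that $V'_{s',\QQ}$ does not embed in $V_{s(0),\QQ}$ as a Hodge structure.

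\emph{The new arc.} Pick $t_1$ with $c(t_1)\notin\RR c(0)$. Choose an injective linear map $\lambda\colon\Gamma\to\RR^{n'}$ with
\[
\lambda c(0)=\gamma_0\qquad\text{and}\qquad\fr'_{s'}(\lambda c(t_1))\ne0 .
\]
The implicit function theorem gives an analytic arc $s'(t)$ through $s'$ with $\fr'_{s'(t)}(\lambda c(t))=0$. This arc is not constant, since the analytic function $t\mapsto\fr'_{s'}(\lambda c(t))$ is not identically zero.

On $S\times S'$, consider the variation $\BV\oplus\BV'$ and the normal functions $(R_c,R'_{\lambda c})$ for $c\in\Gamma$. The member with parameter $c(t)$ has vanishing real regulator at $(s(t),s'(t))$. Let $Y$ be a resolution of the Zariski closure of this arc. It dominates both $S$ and $S'$. It remains to show that the nonzero members generate, and that $\dim Y=d+1$.

\emph{Zariski density.} On $Y$, the local system $\BV'$ is absolutely irreducible by Lemma \ref{L5.1}. Let $L=\Hom_{\pi_1(Y)}(V'_\QQ,V_\QQ)$, a Hodge structure of weight zero. The evaluation map $L\otimes\BV'\to\BV_\QQ$ is an injective morphism of variations. Both $\BV$ and $\BV'$ have only types $(1,0)$ and $(0,1)$, so $L$ has type $(0,0)$. Evaluating at a point above $(s(0),s')$, our choice of $s'$ forces $L=0$.

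Thus $\BV$ and $\BV'$ have no common constituent on $Y$. For $c\ne0$, the subvariation generated by $(R_c,R'_{\lambda c})$ surjects onto both by Lemma \ref{L2.1}. It is therefore their whole direct sum, and has $h=h_1=g+1$.

The union of the zero loci is Zariski dense in $Y$, so \eqref{E2} must fail there. This means that $g+1<a+\dim Y$, that is, $\dim Y>d$. Hence the arc is Zariski dense in $S\times S'$, which completes the induction. \qed

\end{document}
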